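\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\II{\mathcal{I}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An explicit invariant for the GIT walls of unordered points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallardo and Schmidt found a series of walls in the variation of GIT quotients of the Hilbert scheme of points in the plane. At these walls, schemes with a curvilinear point are exchanged for configurations on two lines. We give a short proof of their theorem. Semistability on the wall is certified by one explicit sum of products of $3 \times 3$ determinants, and instability away from it follows from one weight.
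\end{abstract}

\maketitle

\section{Introduction}

The moduli space of $n$ unordered points in $\P^2$ can be compactified by a GIT quotient of the Hilbert scheme $\P^{2[n]}$ by $\SL_3$, and the result depends on the polarization. Up to scale, the choices are the divisors $D_m = mH - \tfrac{\Delta}{2}$, where $H$ comes from the hyperplane class and $\Delta$ is the non-reduced locus. Gallardo and Schmidt \cite{GS22} let $D_m$ range over the whole movable cone, passing to the birational model on which it is ample, and studied the values of $m$ at which stability changes. Their main theorem exhibits a series of such walls. We prove it in the following form.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{GS22}}]
\label{thm:main}
Let $n \geq 5$ and $\tfrac{n}{2} \leq l < \tfrac{2n}{3}$. Then
\[
m_l = \frac{3(n-l)(n-l-1)}{2(2n-3l)}
\]
is a GIT wall, and the following statements hold.
\begin{enumerate}
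\item Let $Z^-$ be the union of a curvilinear scheme of length $n-l$ supported at a point $p$ and $l$ further points. Assume that the $l$ lines joining $p$ to these points differ from one another and from the tangent line of the curvilinear scheme. Then $Z^-$ is semistable for $m = m_l$ and unstable for all $m > m_l$.
\item Let $Z^+$ consist of $l$ distinct points on a line $L$ and $n-l$ distinct points on another line $L'$, none of them equal to $L \cap L'$. Then $Z^+$ is semistable for all $m \geq m_l$ and unstable for all $m < m_l$.
\item In suitable coordinates, each $Z^-$ and each $Z^+$ degenerates under a one-parameter subgroup to a scheme $Z^0$ with ideal
\[
(x, y^{n-l}) \cap (z, r(x,y)),
\]
where $r$ is a square-free form of degree $l$ not divisible by $x$. Every such $Z^0$ is a common degeneration of schemes of both kinds. It is strictly semistable for $m = m_l$ and unstable for all other $m$.
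\end{enumerate}
\end{theorem}

The assumptions in (i) and (ii) hold for general configurations, so this contains the statement in \cite{GS22}. It also specifies what ``general'' has to mean, and it adds the semistability of $Z^+$ for $m > m_l$. The other results of \cite{GS22} are not treated here.

\subsection{Ingredients in the proof}

The substance of the theorem is semistability at $m_l$. In \cite{GS22} this is proved for $Z^0$ with the numerical criterion. Kempf's theory of instability \cite{Kem78} reduces the problem to a one-parameter family of tori. Then the state polytopes of two Hilbert points are computed in each of two cases, and the resulting piecewise linear indices are combined and estimated at $m_l$.

We start from the reduced scheme $Z^+$ and write down an invariant that does not vanish there. It is a sum over the ways of splitting the $n$ points into groups of sizes $n-l$ and $l$. Each term is a product of powers of the determinants of all triples that meet both groups. At $Z^+$ only the splitting by the two lines survives, so there is no cancellation. Counting degrees and orders of vanishing shows that this sum defines a section of a multiple of $D_{m_l}$. Everything else follows from the weight of one subgroup $\C^*$ on the fiber over $Z^0$. We need neither Kempf's theorem, nor state polytopes, nor the hard direction of the Hilbert--Mumford criterion. Bridgeland stability enters only in Remark \ref{rmk:bridgeland}, which translates the result into the language of \cite{GS22}.

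\subsection{Related work}

The values $m_l$, the scheme $Z^0$, and the two degenerations are due to Gallardo and Schmidt. Their proof adapts a method of Alper, Fedorchuk, and Smyth \cite{AFS13}, and it is the only earlier proof we know. Building invariants of point sets from determinants is classical, see \cite{Cob15, DO88}. Sections of line bundles on Hilbert schemes are described by their vanishing along diagonals in work of Haiman \cite{Hai01} and Cavey \cite{Cav22}. We use only the elementary part of that description and prove it below. Weights on determinants of tautological bundles are also used for GIT on Hilbert schemes in \cite{GHH19}. The new ingredient is the invariant of Lemma \ref{lem:invariant}.

\section{Background}

\subsection{Hilbert schemes of points}

We work over $\C$ and refer to \cite{Fog68, Fog73} and \cite[Sections 2 and 3]{ABCH13} for the following facts. The variety $\P^{2[n]}$ is smooth and projective, and the non-reduced subschemes form an irreducible divisor $\Delta$. The bundle $\OO(1, \ldots, 1)$ on $(\P^2)^n$ descends to the symmetric product, and its pullback under the Hilbert--Chow morphism is $\OO(H)$. We put $D_m = mH - \tfrac{\Delta}{2}$ and $D_\infty = H$. For an integer $j$, the bundle $\OO(D_j)$ is the determinant of the tautological bundle of $\OO(j)$. Its fiber over $Z$ is therefore
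\begin{equation}
\label{eq:fiber}
\OO(D_j)|_Z = \det H^0(\OO_Z(j)).
\end{equation}
Every line bundle on $\P^{2[n]}$ has an $\SL_3$-linearization. Since $\SL_3$ has no non-trivial characters, the linearization is unique, and a section with invariant divisor is itself invariant.

\subsection{Geometric invariant theory}

The Hilbert scheme is a Mori dream space \cite[Section 2]{ABCH13}. For a movable divisor $D_m$, the model on which it is ample is
\[
M_m = \Proj \bigoplus_{N} H^0(\P^{2[n]}, ND_m),
\]
where $N \geq 0$ runs over the integers for which $ND_m$ is integral. The quotients studied in \cite{GS22} are the $M_m /\!\!/ \SL_3$. Chambers have rational endpoints, so we may take $m$ to be rational or $\infty$. Mumford's definition of semistability \cite{MFK94} on $M_m$ reads as follows.

\begin{defn}
\label{defn:semistable}
A subscheme $Z \in \P^{2[n]}$ is \emph{$m$-semistable} if some $\SL_3$-invariant section of a positive multiple of $D_m$ does not vanish at $Z$. Otherwise it is \emph{$m$-unstable}.
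\end{defn}

Thus $Z$ is $m$-semistable exactly when it lies outside the stable base locus of $D_m$ and its image in $M_m$ is semistable. It is \emph{strictly} semistable if this image is not stable, which is the case when $Z$ has an infinite stabilizer. A \emph{GIT wall} is a value of $m$ near which stability is not constant.

We need one tool for producing invariant sections and one for following them along an orbit. Both are standard.

\begin{lem}
\label{lem:sections}
Let $F(v_1, \ldots, v_n)$ be a symmetric $\SL_3$-invariant polynomial in $n$ vectors of $\C^3$, homogeneous of degree $d$ in each. Assume that $F$ vanishes to order at least $2e > 0$ along every pairwise diagonal of $(\P^2)^n$, where $e$ is an integer. Then each reduced scheme $Z = \{[v_1], \ldots, [v_n]\}$ with $F(v_1, \ldots, v_n) \neq 0$ is $m$-semistable for $\tfrac{d}{2e} \leq m \leq \infty$.
\end{lem}

\begin{proof}
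Being symmetric, $F$ descends to the symmetric product and pulls back to an invariant section of $\OO(dH)$. Near a general point of $\Delta$, the Hilbert scheme is analytically the blow-up of $(\P^2)^n$ along one diagonal, divided by the corresponding transposition. Let $(\xi, \eta)$ be the difference of the two colliding points in affine coordinates. In the chart $\eta = \theta \xi$ of the blow-up, the transposition is $\xi \mapsto -\xi$, and $\xi^2$ is a local equation of $\Delta$ on the quotient. Since $F \in (\xi, \eta)^{2e}$, it is divisible by $\xi^{2e}$ in this chart. Hence $F$ vanishes to order at least $e$ along $\Delta$.

Let $\delta$ be the section of $\OO(\Delta)$ that defines $\Delta$. For integers $i > 0$ and $0 \leq j \leq ie$, the quotient $F^i/\delta^j$ is a regular invariant section of $\OO(idH - j\Delta)$ that does not vanish at $Z$. The divisor $idH - j\Delta$ is a positive multiple of $D_m$ for $m = \tfrac{id}{2j}$, and these values cover the stated range.
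\end{proof}

\begin{lem}
\label{lem:limit}
Let $s$ be an invariant section of a line bundle $\LL$ on $\P^{2[n]}$, let $\lambda$ be a one-parameter subgroup of $\SL_3$, and let $Z_0 = \lim_{t \to 0} \lambda(t) \cdot Z$. Suppose that $\lambda(t)$ acts on $\LL|_{Z_0}$ by $t^w$.
\begin{enumerate}
\item If $w < 0$, then $s(Z) = 0$.
\item If $w = 0$, then $s(Z) \neq 0$ if and only if $s(Z_0) \neq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Pull $\LL$ back to $\A^1$ along $t \mapsto \lambda(t) \cdot Z$. The result corresponds to a graded free $\C[t]$-module of rank one. So it has a nowhere vanishing section $\sigma$ with $\lambda(\tau) \cdot \sigma(t) = \tau^w \sigma(\tau t)$. The pullback of $s$ is $c(t)\sigma(t)$ for a polynomial $c$, and invariance gives $c(t) = c(1)t^w$. Both claims follow.
\end{proof}

\section{Set up and proof of the main theorem}

\subsection{The setup}

Put $k = n - l$. The assumptions of Theorem \ref{thm:main} give
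\[
2 \leq k \leq l < 2k, \qquad l \geq 3, \qquad m_l = \frac{3k(k-1)}{2(2k-l)}.
\]
Let $p = (0:0:1)$, $L = \{z = 0\}$, and $L' = \{x = 0\}$. A scheme $Z^0$ as in the theorem is the union of the length $k$ subscheme of $L'$ supported at $p$ and of $l$ distinct points $q_1, \ldots, q_l \in L \setminus L'$. It is fixed by
\[
\lambda(t) = \diag(t, t, t^{-2}),
\]
which acts on points by matrix multiplication. This subgroup fixes $L$ pointwise and acts on the chart $z = 1$ by $(x,y) \mapsto (t^3x, t^3y)$.

\begin{lem}
\label{lem:degenerations}
In suitable coordinates, $\lim_{t \to 0} \lambda(t) \cdot Z^+$ and $\lim_{t \to 0} \lambda(t)^{-1} \cdot Z^-$ are schemes of the form $Z^0$. Every $Z^0$ arises in both ways.
\end{lem}

\begin{proof}
For $Z^+$, choose coordinates in which its two lines are $L$ and $L'$. The $l$ points on $L$ are fixed. The other $k$ points have ideal $(x, \prod_i (y - c_i))$ in the chart $z = 1$. Applying $\lambda(t)$ gives $(x, \prod_i (y - t^3c_i))$, which tends to $(x, y^k)$.

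For $Z^-$, choose coordinates in which the curvilinear part is supported at $p$ with tangent line $L'$. Its ideal is then $(x - g(y), y^k)$ with $g \in y^2\C[y]$. Applying $\lambda(t)^{-1}$ gives $(x - t^{-3}g(t^3y), y^k)$, which tends to $(x, y^k)$. The other $l$ points tend to their projections from $p$ to $L$. By assumption these are distinct and do not lie on $L'$.

In both cases the two parts have disjoint limits, so the limit of their union is the union of the limits. The points $q_1, \ldots, q_l$ can clearly be prescribed in either construction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The argument uses two calculations, which are carried out in Section \ref{sec:calculations}.

\begin{proof}
By Lemma \ref{lem:weight}, the weight of $\lambda$ on the fiber of $D_m$ over $Z^0$ is negative for $m < m_l$, zero for $m = m_l$, and positive for $m_l < m \leq \infty$. For $\lambda^{-1}$ the signs are reversed. Lemmas \ref{lem:limit}(i) and \ref{lem:degenerations} now show that $Z^+$ is unstable for $m < m_l$ and that $Z^-$ is unstable for $m > m_l$. Since $Z^0$ is its own limit in both directions, it is unstable for every $m \neq m_l$.

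By Lemmas \ref{lem:sections} and \ref{lem:invariant}, every $Z^+$ is semistable for $m \geq m_l$. At $m = m_l$ the weight is zero, so Lemma \ref{lem:limit}(ii) applies to both degenerations. Every $Z^0$ is the limit of some $Z^+$, and is therefore $m_l$-semistable. Every $Z^-$ has some $Z^0$ as its limit, and is therefore $m_l$-semistable too. The scheme $Z^0$ is not stable because $\lambda$ fixes it. This proves (i), (ii), and (iii). Finally, $Z^0$ is semistable at $m_l$ and nowhere else, so $m_l$ is a wall.
\end{proof}

\subsection{Further remarks}

\begin{rmk}
\label{rmk:bridgeland}
In \cite{GS22} the space $M_m$ appears as the moduli space of Bridgeland-semistable objects with Chern character $(1,0,-n)$, for a stability condition inducing $D_m$. This identification comes from \cite{ABCH13, LZ18}, and it matches a Bridgeland-semistable ideal $\II_Z$ with the image of $Z$ in $M_m$. So an $m$-unstable subscheme never gives a GIT-semistable point of that moduli space.

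Near $m_l$, the schemes in the theorem are represented by their own ideal sheaves. To see this, recall from \cite[Proposition 4.15 and Section 9]{ABCH13} that for $m > \tfrac{n-1}{2}$ the Bridgeland walls and the stable base loci all come from collinear subschemes, with length $j$ giving the wall $m = j-1$. In particular, for $n \geq 5$ and $m > \tfrac{n-1}{2}$ the divisor $D_m$ is interior to the movable cone, and $\II_Z$ is Bridgeland-stable if every line meets $Z$ in length less than $m+1$. In our situation
\[
m_l - l = \frac{k(k-3) + 2(l-k)^2}{2(2k-l)} \geq 0,
\]
because $k = 2$ forces $l = 3$. Hence $m_l \geq l > \tfrac{n-1}{2}$. No line meets $Z^-$, $Z^+$, or $Z^0$ in length greater than $l$. So the wall lies inside the movable cone, and all three ideals are Bridgeland-stable for $m$ near $m_l$.
\end{rmk}

\section{The two calculations}
\label{sec:calculations}

\subsection{The weight}

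Weights are additive in the line bundle, so they are defined for $\mathbb{Q}$-divisors.

\begin{lem}
\label{lem:weight}
The weight of $\lambda$ on the fiber of $D_m$ over $Z^0$ is $(2k-l)(m - m_l)$. Its weight on the fiber of $H$ is $2k - l > 0$.
\end{lem}

\begin{proof}
The forms $x, y, z$ have weights $-1, -1, 2$. For an integer $j$, the part of $H^0(\OO_{Z^0}(j))$ supported at $p$ has the basis $y^iz^{j-i}$ with $0 \leq i < k$, whose weights are $2j - 3i$. Each of the points $q_1, \ldots, q_l$ contributes a line of weight $-j$. By \eqref{eq:fiber}, the weight for $D_j$ is
\[
2kj - \tfrac{3}{2}k(k-1) - lj = (2k-l)(j - m_l).
\]
The claims follow from $H = D_1 - D_0$ and $D_m = D_0 + mH$.
\end{proof}

\subsection{The invariant}

Define positive integers
\[
a = (l-1)(2k-l), \qquad b = (k-1)(2l-k).
\]
For a three-element subset $T \subset \{1, \ldots, n\}$, let $[T]$ be the determinant of the vectors $v_i$ with $i \in T$. Its sign will not matter. For a $k$-element subset $I \subset \{1, \ldots, n\}$ put
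\[
f_I = \prod_{|T \cap I| = 2} [T]^{2a} \prod_{|T \cap I| = 1} [T]^{2b},
\qquad \text{and let} \qquad
F = \sum_{|I| = k} f_I.
\]
The polynomial $F$ is symmetric and $\SL_3$-invariant. The ratio of $a$ to $b$ is the one that gives $f_I$ the same degree in all $n$ vectors.

\begin{lem}
\label{lem:invariant}
Let $d = 3k(k-1)l(l-1)$ and $e = la$, so that $\tfrac{d}{2e} = m_l$. Then
\begin{enumerate}
\item $F$ is homogeneous of degree $d$ in each $v_i$,
\item $F$ vanishes to order at least $2e$ along every pairwise diagonal, and
\item $F$ does not vanish at any $Z^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We count the triples containing $i$. The degree of $f_I$ in $v_i$ is
\begin{align*}
2a(k-1)l + 2b\tbinom{l}{2} &= (k-1)l(l-1)\bigl(2(2k-l) + (2l-k)\bigr) = d && \text{if } i \in I, \\
2a\tbinom{k}{2} + 2bk(l-1) &= k(k-1)(l-1)\bigl((2k-l) + 2(2l-k)\bigr) = d && \text{if } i \notin I.
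\end{align*}

(ii) The determinant $[T]$ vanishes on the diagonal $[v_i] = [v_j]$ whenever $i, j \in T$. So $f_I$ vanishes there to order at least
\[
2la, \qquad 2(k-1)a + 2(l-1)b, \qquad \text{or} \qquad 2kb,
\]
according as two, one, or none of $i, j$ lie in $I$. The first number is $2e$. Since $b = k(l-1) + (k-2)(l-k) \geq k(l-1)$ and $k^2 \geq l(2k-l)$, we have
\[
kb \geq k^2(l-1) \geq la,
\]
which bounds the third. This inequality also gives $b \geq a$. Hence the second number is at least $2(k+l-2)a \geq 2la$.

(iii) Label the points of $Z^+$, and let $I_0$ be the set of indices of the $k$ points on $L'$. Every triple occurring in $f_{I_0}$ consists of two distinct points on one of the lines $L, L'$ and a point off that line. Thus $f_{I_0} \neq 0$ at $Z^+$.

Suppose that $I$ contains the indices of some, but not all, of the points on $L$. Since $l \geq 3$, three of these points form a collinear triple $T$ with $|T \cap I| \in \{1, 2\}$, and so $f_I = 0$ at $Z^+$. If $I$ contains none of these indices, then $I = I_0$. If it contains all of them, then $k = l$ and $I$ is the complement of $I_0$. In that case $a = b$, and hence $f_I = f_{I_0}$. The value of $F$ at $Z^+$ is therefore that of $f_{I_0}$ if $k < l$, and that of $2f_{I_0}$ if $k = l$. It is non-zero in both cases.
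\end{proof}

\end{document}
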